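\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ip}[2]{\langle #1 \mid #2 \rangle}
\DeclareMathOperator*{\res}{res}

\title[Asymptotics for SRBM via a Sommerfeld integral]{Asymptotics of the stationary density for reflected Brownian motion in the quarter plane via a Sommerfeld integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Franceschi and Kourkova on the decay, in interior directions, of the stationary density of reflected Brownian motion in $\RR_+^2$. The density is written as a Sommerfeld integral of one meromorphic function of an angle. The steepest descent contours are then vertical lines, and the dominant pole is the one nearest to the direction of observation. The proof gives the full expansion and the positivity of all leading constants.
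\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Context}

The tails of a stationary semimartingale reflected Brownian motion (SRBM) in the quarter plane have been described with increasing precision. Dai and Miyazawa found the exact asymptotics of its one-dimensional projections \cite{DM11} and of its boundary measures \cite{DM13}. Franceschi and Kourkova \cite[Theorem~4]{FK} then found those of the density itself. The purpose of this article is to give a simpler proof of their theorem.

The proof in \cite{FK} adapts Malyshev's method for random walks \cite{Mal}. Two boundary Laplace transforms are continued on a Riemann surface, their poles are located and compared case by case, and the contours of an inversion integral are deformed, piece by piece, to pass through a saddle-point. This method was later applied to Green functions in a half-plane \cite{EF} and in a wedge \cite{FKP}, where uniformity is obtained from a Morse lemma with parameters. It is also the method presented in the recent survey \cite{Fr}. Explicit formulas for the Laplace transforms are known \cite{FR,BEFHR}, but we do not use them.

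We borrow instead the form in which Sommerfeld and Malyuzhinets treated diffraction by a wedge, see \cite{Mz,NO}. There a single function of a complex angle obeys one reflection law for each face, and the field is a sum of residues and of integrals over two steepest descent paths at distance $2\pi$ from each other. For scattering problems, a derivation of such representations by Fourier--Laplace transform is given in \cite{KMM}. For SRBM, repeated reflections in the faces underlie the sums of exponentials of Dieker and Moriarty \cite{DiM}.

\subsection{Reflected Brownian motion in the quarter plane}

Fix a positive definite matrix $\Sigma$, a vector $\mu\in\RR^2$ and a matrix $R=(r_{ij})$ with columns $R^1,R^2$. The SRBM with these data is the $\RR_+^2$-valued process
\[
Z(t)=Z(0)+W(t)+\mu t+RL(t).
\]
Here $W$ is a Brownian motion of covariance $\Sigma$, and each $L^j$ is continuous, non-decreasing, starts at $0$ and grows only when $Z^j=0$. Our standing assumptions are those of \cite{FK}:
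\begin{gather}
r_{11}>0,\qquad r_{22}>0,\qquad \mu_1<0,\qquad \mu_2<0,\label{h1}\\
\det R>0,\qquad r_{22}\mu_1-r_{12}\mu_2<0,\qquad r_{11}\mu_2-r_{21}\mu_1<0.\label{h2}
\end{gather}
Under them $Z$ exists \cite{TW} and has a unique stationary distribution $\Pi$ \cite{HR,HH}. Moreover $\Pi$ has a density, and the boundary measures
$\nu_j=\mathbb E_\Pi\int_0^1 \mathbf 1_{\{Z(t)\in\,\cdot\,\}}\,dL^j(t)$
are finite \cite{HW,DH}. We write $\pi(x)$ for the version of the density that is continuous in the open quadrant; Lemma~\ref{lem:somm} shows that there is one.

\subsection{Functional equation}

Throughout, $\ip{\cdot}{\cdot}$ is the bilinear scalar product of $\CC^2$, and $e_z=(\cos z,\sin z)$ for $z\in\CC$. Put
\begin{gather*}
\varphi(\theta)=\int e^{\ip{\theta}{x}}\,\Pi(dx),\qquad
\varphi_1(\theta_2)=\int e^{\theta_2x_2}\,\nu_1(dx),\qquad
\varphi_2(\theta_1)=\int e^{\theta_1x_1}\,\nu_2(dx),\\
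\gamma(\theta)=-\tfrac12\ip{\theta}{\Sigma\theta}-\ip{\theta}{\mu},\qquad
\gamma_j(\theta)=\ip{R^j}{\theta}.
\end{gather*}
It\^o's formula for the bounded process $e^{\ip{\theta}{Z(t)}}$ and stationarity give the well-known identity
\begin{equation}\label{fe}
\gamma(\theta)\varphi(\theta)=\gamma_1(\theta)\varphi_1(\theta_2)+\gamma_2(\theta)\varphi_2(\theta_1),
\qquad \Re\theta_1\leq0,\ \Re\theta_2\leq0,
\end{equation}
see \cite[Lemma~4.1]{DM11}. Its first-order terms at $0$ show that $(\varphi_1(0),\varphi_2(0))=-R^{-1}\mu$, so both $\nu_j$ are non-zero by \eqref{h2}. We need nothing else about the process.

\subsection{Results}

The real zeros of $\gamma$ form an ellipse $\mathcal E$ containing $0$. Let $\zeta$ be the involution of $\mathcal E$ that swaps the ends of each vertical chord, and $\eta$ the one that swaps the ends of each horizontal chord. We keep the names used in \cite{FK} for the following points of $\mathcal E$:
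\begin{itemize}
\item $\theta^*$ and $\theta^{**}$ are the points other than $0$ where $\gamma_1$ and $\gamma_2$ vanish, respectively;
\item $\theta(\alpha)$ maximizes $\ip{\theta}{e_\alpha}$ on $\mathcal E$, and $s_1^+=\theta(0)$, $s_2^+=\theta(\pi/2)$;
\item $s_0'=\zeta(0)$ and $s_0''=\eta(0)$.
\end{itemize}
Let $\mathcal A'_\alpha$ (resp.\ $\mathcal A''_\alpha$) be the closed arc of $\mathcal E\setminus\{0\}$ joining $\theta(\alpha)$ to $s_0'$ (resp.\ $s_0''$). We call $\zeta\theta^{**}$ \emph{active} at $\alpha$ if it lies in $\mathcal A'_\alpha\setminus\{\theta(\alpha)\}$, and $\eta\theta^*$ \emph{active} at $\alpha$ if it lies in $\mathcal A''_\alpha\setminus\{\theta(\alpha)\}$.

\begin{thm}\label{thm:main}
Let $\alpha_0\in\,]0,\pi/2[$. The equivalences below hold as $r\to\infty$ and $\alpha\to\alpha_0$, with strictly positive constants $c(\alpha_0)$, $c_1$, $c_2$.
\begin{itemize}
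\item[(1)] If $\zeta\theta^{**}\notin\mathcal A'_{\alpha_0}$ and $\eta\theta^*\notin\mathcal A''_{\alpha_0}$, then
\begin{equation}\label{as0}
\pi(re_\alpha)\sim \frac{c(\alpha_0)}{\sqrt r}\,e^{-r\ip{\theta(\alpha)}{e_\alpha}}.
\end{equation}
The angles $\alpha_0$ of this case form an open interval $J$, possibly empty, on which $c$ is continuous. If $0$ (resp.\ $\pi/2$) is an endpoint of $J$, then $c$ extends continuously to it, and vanishes there if and only if $\theta^{**}\neq s_1^+$ (resp.\ $\theta^*\neq s_2^+$).
\item[(2)] If $\zeta\theta^{**}$ is active at $\alpha_0$ and $\eta\theta^*$ is not, then
\begin{equation}\label{as1}
\pi(re_\alpha)\sim c_1e^{-r\ip{\zeta\theta^{**}}{e_\alpha}}.
\end{equation}
\item[(3)] If $\eta\theta^*$ is active at $\alpha_0$ and $\zeta\theta^{**}$ is not, then
\begin{equation}\label{as2}
\pi(re_\alpha)\sim c_2e^{-r\ip{\eta\theta^{*}}{e_\alpha}}.
\end{equation}
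\item[(4)] If both are active at $\alpha_0$, then \eqref{as1} holds when $\ip{\zeta\theta^{**}}{e_{\alpha_0}}<\ip{\eta\theta^*}{e_{\alpha_0}}$, and \eqref{as2} holds under the opposite strict inequality. In the case of equality,
\[
\pi(re_\alpha)\sim c_1e^{-r\ip{\zeta\theta^{**}}{e_\alpha}}+c_2e^{-r\ip{\eta\theta^{*}}{e_\alpha}}.
\]
\end{itemize}
\end{thm}

This is \cite[Theorem~4]{FK}, with two changes in (1). First, we prove that $c(\alpha_0)>0$, without which \eqref{as0} is not an equivalence. Second, \cite{FK} states that $c$ is continuous on $[0,\pi/2]$ with limit $0$ at both ends. Formula \eqref{as0} defines $c$ only on $J$, and the limits are not zero in the critical cases $\theta^{**}=s_1^+$ and $\theta^*=s_2^+$. Section~\ref{sec:rem} gives an explicit example. The expansion to all orders is Theorem~\ref{thm:exp} below.

\subsection{Sketch of the proof. Organization of the paper}

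In Section~\ref{sec:param} a linear map turns the quadrant into a wedge of angle $\beta$ and $\mathcal E$ into a circle. The direction $\alpha$ becomes an angle $\psi\in\,]0,\beta[$, and the points $\zeta\theta^{**}$, $\eta\theta^*$ become angles $a<0$, $b>\beta$.

In Section~\ref{sec:cont} we merge $\varphi_1$ and $\varphi_2$ into one function $S$, holomorphic on the strip $0\leq\Re z\leq\beta$, and continue it by reflection in the two sides. Each reflection that takes a point back towards the strip brings it closer to $\psi$. It follows that only $a$ and $b$ compete to be the pole nearest to $\psi$. This observation replaces Lemmas~12--15 and Theorem~21 of \cite{FK}.

In Section~\ref{sec:int} the density is written as the sum of the residues at the poles within distance $\pi$ of $\psi$ and of two integrals over vertical lines. One explicit substitution makes these integrals Gaussian. Section~\ref{sec:as} reads off the expansion and proves Theorem~\ref{thm:main}.

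Three ideas are shared with \cite{FK}: restricting \eqref{fe} to the zeros of $\gamma$, continuing by means of the two involutions, and doing one of the two inversion integrals by residues. All these steps are proved here.

\section{Parametrization of the kernel}\label{sec:param}

\subsection{From the quarter plane to a wedge}

The following normalization is standard, see \cite{FR,BEFHR}. Let $m=\ip{\mu}{\Sigma^{-1}\mu}^{1/2}$ and $M=m\,O\,\Sigma^{-1/2}$, where $O$ is the rotation for which $Me_0$ is a positive multiple of $e_0$. Then $\det M>0$, $M\Sigma M^\top=m^2I$, and $M$ maps the quadrant onto a wedge
\[
\mathcal C=\{\rho e_\psi:\ \rho\geq0,\ 0\leq\psi\leq\beta\},\qquad 0<\beta<\pi .
\]
By \eqref{h1}, $-M\mu=m^2e_\chi$ with $0<\chi<\beta$, and $MR^2$, $MR^1$ are positive multiples of $e_\delta$, $e_{\beta-\varepsilon}$ with $\delta,\varepsilon\in\,]0,\pi[$. Conditions \eqref{h2} say that $\det(R^1,R^2)$, $\det(-\mu,R^2)$ and $\det(R^1,-\mu)$ are positive, that is,
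$\beta-\varepsilon<\chi<\delta<\beta-\varepsilon+\pi$. Hence the four angles
\[
a=\chi-2\delta,\qquad b=\chi+2\varepsilon,\qquad p=-a,\qquad q=2\beta-b
\]
satisfy
\begin{equation}\label{ineq}
\chi-2\pi<a<-\chi,\qquad 2\beta-\chi<b<\chi+2\pi,\qquad q<\chi<p<q+2\pi .
\end{equation}
The angles $a$ and $b$ also govern the transient case \cite{FKP}.

Substitute $\theta=M^\top\xi$ in \eqref{fe} and divide by $m^2$. With $Q(\xi)=\ip{\xi}{e_\chi}-\frac12\ip{\xi}{\xi}$ we get
\begin{equation}\label{few}
Q(\xi)\Phi(\xi)=\ip{e_{\beta-\varepsilon}}{\xi}\,\Phi_1(\ip{e_\beta}{\xi})+\ip{e_\delta}{\xi}\,\Phi_2(\ip{e_0}{\xi})
\end{equation}
whenever $\ip{e_0}{\xi}$ and $\ip{e_\beta}{\xi}$ have non-positive real parts. Here $\Phi$ is the Laplace transform of the image of $\Pi$ under $M$, and $\Phi_j$ is obtained from $\varphi_j$ by multiplying its argument and its value by positive constants. Thus $\Phi_j$ is bounded and continuous on the closed left half-plane, holomorphic in its interior, and positive on $]-\infty,0]$.

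The words ``by symmetry'' will refer to the reflection of $\mathcal C$ in its bisector. It exchanges $\Phi_1$ with $\Phi_2$ and $\delta$ with $\varepsilon$. It acts on polar angles by $z\mapsto\beta-z$, and so exchanges the roles of $(a,p)$ and $(b,q)$.

\subsection{Points and arcs of the ellipse}

For $z\in\CC$ put
\[
\xi(z)=e_\chi-e_z,\qquad \vartheta(z)=M^\top\xi(z).
\]
Then $Q(\xi(z))=0$, and $\vartheta$ maps $\RR/2\pi\mathbf Z$ bijectively onto $\mathcal E$, with $\vartheta(\chi)=0$. The formula for a difference of cosines gives
\begin{equation}\label{fact}
\ip{e_\delta}{\xi(z)}=2\sin\frac{\chi-z}2\,\sin\frac{p-z}2,\qquad
\ip{e_{\beta-\varepsilon}}{\xi(z)}=-2\sin\frac{\chi-z}2\,\sin\frac{z-q}2 .
\end{equation}
From now on $(r,\alpha)$ and $(\rho,\psi)$ are related by $M(re_\alpha)=\rho e_\psi$. So $\rho=r|Me_\alpha|$, and $\alpha\mapsto\psi$ is an increasing homeomorphism of $[0,\pi/2]$ onto $[0,\beta]$. We write $\psi_0$ for the image of $\alpha_0$. Note that
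\begin{equation}\label{rate}
r\ip{\vartheta(z)}{e_\alpha}=\rho\,\big(\cos(\psi-\chi)-\cos(z-\psi)\big).
\end{equation}

\begin{lem}\label{lem:dict}
We have $\theta(\alpha)=\vartheta(\psi\pm\pi)$, $\zeta\theta^{**}=\vartheta(a)$ and $\eta\theta^*=\vartheta(b)$. The point $\zeta\theta^{**}$ lies in $\mathcal A'_\alpha$ if and only if $\psi-a\leq\pi$, and is active if and only if $\psi-a<\pi$. The same holds for $\eta\theta^*$ and $\mathcal A''_\alpha$, with $b-\psi$ in place of $\psi-a$. Finally, $\theta^{**}=s_1^+$ if and only if $p=\pi$.
\end{lem}

\begin{proof}
By \eqref{rate}, $\theta(\alpha)=\vartheta(\psi\pm\pi)$; in particular $s_1^+=\vartheta(\pi)$. Taking $\alpha=0$ and $\alpha=\pi/2$ in \eqref{rate} shows that $\zeta\vartheta(z)=\vartheta(-z)$ and $\eta\vartheta(z)=\vartheta(2\beta-z)$. By \eqref{fact}, $\theta^{**}=\vartheta(p)$ and $\theta^*=\vartheta(q)$. This proves the first and last assertions.

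Parametrize $\mathcal E\setminus\{0\}$ by $z\in\,]\chi-2\pi,\chi[$. The arc $\mathcal A'_\alpha$ becomes the segment with ends $\psi-\pi$ and $-\chi$. Since $\chi-2\pi<a<-\chi$, this segment contains $a$ exactly when $\psi-\pi\leq a$, and equality means $\zeta\theta^{**}=\theta(\alpha)$. The other arc is treated by symmetry.
\end{proof}

\section{Meromorphic continuation of the boundary transforms}\label{sec:cont}

\subsection{The function \texorpdfstring{$S$}{S} and its continuation}

Write $z=\omega+it$, so that
\begin{equation}\label{rexi}
\Re\,\xi(z)=e_\chi-(\cosh t)\,e_\omega .
\end{equation}
Consider the strip $B=\{0\leq\omega\leq\beta\}$ and the two connected open sets
\[
U_2=\Big\{|\omega|<\arccos\frac{\cos\chi}{\cosh t}\Big\},\qquad
U_1=\Big\{|\omega-\beta|<\arccos\frac{\cos(\beta-\chi)}{\cosh t}\Big\}.
\]
Thus $U_2$ is the part of $\{|\omega|<\pi\}$ where $\Re\ip{e_0}{\xi(z)}<0$, and $U_1$ is the part of $\{|\omega-\beta|<\pi\}$ where $\Re\ip{e_\beta}{\xi(z)}<0$.

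\begin{prop}\label{prop:S}
There is a meromorphic function $S$ on $\CC$ such that
\begin{equation}\label{defS}
S(z)=\begin{cases}
\sin\frac{p-z}2\;\Phi_2(\ip{e_0}{\xi(z)}), & z\in\overline U_2,\\[3pt]
\sin\frac{z-q}2\;\Phi_1(\ip{e_\beta}{\xi(z)}), & z\in\overline U_1.
\end{cases}
\end{equation}
The set $\overline U_1\cup\overline U_2$ contains $B$ and no pole of $S$. We have $S>0$ on $[0,\beta]$, and
\begin{equation}\label{refl}
S(z)=k_2(z)S(-z)=k_1(z)S(2\beta-z),\qquad
k_2(z)=\frac{\sin\frac{p-z}2}{\sin\frac{z-a}2},\quad
k_1(z)=\frac{\sin\frac{z-q}2}{\sin\frac{b-z}2}.
\end{equation}
\end{prop}

\begin{proof}
For $z\in U_1\cap U_2$, equation \eqref{few} applies to $\xi(z)$ and its left side vanishes. Also $\sin\frac{\chi-z}2\neq0$, because $\xi(z)\neq0$. By \eqref{fact}, the two expressions in \eqref{defS} agree at $z$. They therefore define a holomorphic function $S$ on $U_1\cup U_2$.

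Let $z\in B\setminus\{\chi\}$. By \eqref{rexi}, $\Re\ip{e_\omega}{\xi(z)}=\cos(\omega-\chi)-\cosh t<0$. As $e_\omega$ is a non-negative combination of $e_0$ and $e_\beta$, it follows that $z\in U_1\cup U_2$. So $\chi$ is an isolated singularity of $S$, and it is removable since $\Phi_1,\Phi_2$ are bounded. Hence $S$ is holomorphic near $B$.

The set $U_2$ contains the imaginary axis and is invariant under $z\mapsto-z$, and $\ip{e_0}{\xi(z)}$ is even. This gives $S(z)=k_2(z)S(-z)$ near that axis. By symmetry, the other identity in \eqref{refl} holds near the line $\Re z=\beta$. If $S$ is meromorphic near a closed vertical strip $B'\supset B$, the first identity continues it to $B'\cup(-B')$, and the second to $B'\cup(2\beta-B')$. Starting from $B$ and alternating, we reach all of $\CC$. Formulas \eqref{defS} and \eqref{refl} persist by the identity theorem and continuity, and \eqref{defS} excludes poles in $\overline U_1\cup\overline U_2$.

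Finally, by \eqref{ineq}, the first line of \eqref{defS} is positive on $[0,\chi]$ and the second on $[\chi,\beta]$.
\end{proof}

\subsection{Poles of the function \texorpdfstring{$S$}{S}}

We \emph{fold} a point $z_0\in\CC$ into $B$ as follows: $z_{j+1}=-z_j$ if $\Re z_j<0$, and $z_{j+1}=2\beta-z_j$ if $\Re z_j>\beta$. Each step either lands in $B$ or lowers the distance to $B$ by $\beta$, so the sequence stops at some $z_n\in B$. By \eqref{refl},
\begin{equation}\label{fold}
S(z_0)=k(z_0)\cdots k(z_{n-1})\,S(z_n),
\end{equation}
where $k$ stands for $k_2$ on the left of $B$ and for $k_1$ on its right. With the sequence of reflections held fixed, this is an identity between meromorphic functions of $z_0$.

\begin{lem}\label{lem:poles}
Let $\psi\in\,]0,\beta[$ and $d(\psi)=\min(\psi-a,\,b-\psi)$.
\begin{itemize}
\item[(i)] In every vertical strip of finite width, $S(z)=O(e^{|\Im z|/2})$ as $|\Im z|\to\infty$.
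\item[(ii)] All poles of $S$ are real, and every pole $w\notin\{a,b\}$ satisfies $|w-\psi|>d(\psi)$.
\item[(iii)] If $p\leq\pi$ and $p<b$, then $0<S(p)<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The bound holds in $B$ by \eqref{defS}. Folding preserves $|\Im z|$, the number of steps is bounded on the strip, and $k_1,k_2$ are bounded on $|\Im z|\geq1$.

(ii) By \eqref{ineq}, the poles of $k_2$ on the left of $B$ are among $a,a-2\pi,\dots$, and those of $k_1$ on the right of $B$ are among $b,b+2\pi,\dots$. If $z_0=w$ is a pole of $S$, then by \eqref{fold} some $z_j$ is one of these points. So $w$ is real. Each step of the folding strictly lowers the distance to $\psi$, whence
\[
|w-\psi|\geq|z_j-\psi|\geq d(\psi).
\]
Equality throughout requires $j=0$ and $z_j\in\{a,b\}$.

(iii) Fold $z_0=p$. The sequence stays in $]a,p]=\,]-p,p]$, because a point $z\in\,]-p,0[$ goes to $]0,p[$ and a point $z>\beta$ goes to $]-z,z[$. On $]-p,0[$, both $p-z$ and $z-a$ lie in $]0,2\pi[$, so $0<k_2(z)<\infty$. For $\beta<z\leq p$, both $z-q$ and $b-z$ lie in $]0,2\pi[$, by \eqref{ineq} and $p<b$, so $0<k_1(z)<\infty$. Since $S(z_n)>0$, the claim follows from \eqref{fold}.
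\end{proof}

\section{Contribution of the poles and of the saddle-point}\label{sec:int}

\subsection{The density as a Sommerfeld integral}

Let $\Gamma_2$ be the left boundary of $U_2$ and $\Gamma_1$ the right boundary of $U_1$, both oriented upwards. They meet the real axis only at $-\chi$ and $2\beta-\chi$, and their asymptotes are $\Re z=-\pi/2$ and $\Re z=\beta+\pi/2$, respectively. For $y$ in the interior of $\mathcal C$ define
\begin{equation}\label{defu}
u(y)=\frac1{2\pi i}\Big(\int_{\Gamma_2}-\int_{\Gamma_1}\Big)G(z)\,e^{\ip{e_z}{y}}\,dz,
\qquad G(z)=2\sin\frac{\chi-z}2\;S(z).
\end{equation}
For $y=\rho e_\psi$ and $z=\omega+it$ we have
\begin{equation}\label{mod}
\ip{e_z}{y}=\rho\cos(z-\psi),\qquad |e^{\ip{e_z}{y}}|=e^{\rho\cos(\omega-\psi)\cosh t}.
\end{equation}
Along both contours $\cos(\omega-\psi)$ has a negative limit, and $G(z)=O(e^{|t|})$. So the integrals converge locally uniformly in $y$, together with all their derivatives. Since $\ip{e_z}{e_z}=1$, we get
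\begin{equation}\label{helm}
\Delta u=u .
\end{equation}

\begin{lem}\label{lem:somm}
In the open quadrant, $\Pi$ has the density $\pi(x)=\det M\;e^{-\ip{e_\chi}{Mx}}\,u(Mx)$.
\end{lem}

\begin{proof}
Let $f$ be smooth with compact support in the interior of $\mathcal C$, and put $\hat f(\xi)=\int e^{-\ip{\xi}{y}}f(y)\,dy$. By Fourier inversion,
\[
\int f(Mx)\,\Pi(dx)=\frac1{(2\pi i)^2}\int_{i\RR}\int_{i\RR}\hat f(\xi)\Phi(\xi)\,d\xi_2\,d\xi_1=I_1+I_2,
\]
where $I_j$ comes from the term containing $\Phi_j$ when \eqref{few} is solved for $\Phi$. Both integrals converge absolutely, since on $(i\RR)^2$ we have $|Q(\xi)|\geq|\xi|^2/2$ and $\hat f$ decays rapidly.

In $I_2$ substitute $\xi_1=\cos\chi-\cos z$. This point runs up $i\RR$ as $z$ runs \emph{down} $\Gamma_2$, and
\[
d\xi_1=\sin z\,dz,\qquad Q(\xi)=\tfrac12\big(\sin^2z-(\xi_2-\sin\chi)^2\big).
\]
On $\Gamma_2$, for $t\neq0$, we have $-\Re\sin z=(\cosh^2t-\cos^2\chi)^{1/2}>\sin\chi$. So $Q(\xi_1,\cdot)$ has exactly one zero with $\Re\xi_2\geq0$, namely $\sin\chi-\sin z$. At this zero $\xi=\xi(z)$ and $\partial Q/\partial\xi_2=\sin z$. As $f$ is supported in $\{y_2>0\}$, an integration by parts gives $\hat f(\xi)=O(1/|\xi_2|)$ for $\Re\xi_2\geq0$. We may therefore close the inner contour on the right:
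\[
\frac1{2\pi i}\int_{i\RR}\hat f(\xi)\frac{\ip{e_\delta}{\xi}}{Q(\xi)}\,d\xi_2=-\hat f(\xi(z))\,\frac{\ip{e_\delta}{\xi(z)}}{\sin z}.
\]
The minus sign restores the upward orientation of $\Gamma_2$. Using \eqref{fact} and \eqref{defS}, and then symmetry, we find
\begin{align*}
I_2&=\frac1{2\pi i}\int_{\Gamma_2}\hat f(\xi(z))\,\ip{e_\delta}{\xi(z)}\,\Phi_2(\ip{e_0}{\xi(z)})\,dz
=\frac1{2\pi i}\int_{\Gamma_2}\hat f(\xi(z))\,G(z)\,dz,\\
I_1&=\frac1{2\pi i}\int_{\Gamma_1}\hat f(\xi(z))\,\ip{e_{\beta-\varepsilon}}{\xi(z)}\,\Phi_1(\ip{e_\beta}{\xi(z)})\,dz
=\frac{-1}{2\pi i}\int_{\Gamma_1}\hat f(\xi(z))\,G(z)\,dz .
\end{align*}
By \eqref{mod}, Fubini's theorem applies, and $I_1+I_2=\int f(y)\,e^{-\ip{e_\chi}{y}}u(y)\,dy$.
\end{proof}

\subsection{Moving the contours onto vertical lines}

\begin{lem}\label{lem:shift}
Let $\psi\in\,]0,\beta[$ and $\ell\in\,]\pi/2,\pi]$ be such that $\psi\pm\ell$ are not poles of $S$. Then
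\begin{equation}\label{exact}
u(\rho e_\psi)=\sum_{|w-\psi|<\ell}\ \res_{z=w}\big(G(z)e^{\rho\cos(z-\psi)}\big)+E_\ell ,
\end{equation}
where the sum is over poles of $S$ and
\[
E_\ell=\frac1{2\pi i}\Big(\int_{\psi-\ell+i\RR}-\int_{\psi+\ell+i\RR}\Big)G(z)\,e^{\rho\cos(z-\psi)}\,dz .
\]
\end{lem}

\begin{proof}
In \eqref{defu}, move $\Gamma_2$ to $\psi-\ell+i\RR$ and $\Gamma_1$ to $\psi+\ell+i\RR$. On the horizontal segments joining the old and new contours at large heights, $|\omega-\psi|$ stays in a compact subset of $]\pi/2,3\pi/2[$. Their contribution tends to $0$ by \eqref{mod} and Lemma~\ref{lem:poles}(i). All poles are real, and none lies in $[-\chi,2\beta-\chi]\subset\overline U_1\cup\overline U_2$. So the poles crossed are exactly those in $]\psi-\ell,\psi+\ell[$. Each is encircled counterclockwise.
\end{proof}

\section{Asymptotic expansion of the density}\label{sec:as}

\subsection{Expansion to all orders}

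For a pole $w$ of $S$ put
\[
P_w(x)=\det M\,\res_{z=w}\big(G(z)\,e^{\ip{e_z-e_w}{Mx}}\big).
\]
This is a polynomial in $x$, and a constant if the pole is simple. The next theorem is the counterpart of the expansions in \cite[Theorems~22--25]{FK}.

\begin{thm}\label{thm:exp}
Let $\alpha_0\in\,]0,\pi/2[$, let $\mathcal P$ be the finite set of poles of $S$ in $]\psi_0-\pi,\psi_0+\pi[$, and define $D$ by
\begin{equation}\label{exp}
\pi(re_\alpha)=\sum_{w\in\mathcal P}P_w(re_\alpha)\,e^{-r\ip{\vartheta(w)}{e_\alpha}}+D(r,\alpha)\,e^{-r\ip{\theta(\alpha)}{e_\alpha}} .
\end{equation}
\begin{itemize}
\item[(i)] For every $\kappa>0$ there is a neighborhood of $\alpha_0$ on which $D(r,\alpha)=O(e^{\kappa r})$ uniformly as $r\to\infty$.
\item[(ii)] Suppose that $\psi_0\pm\pi$ are not poles of $S$. Then there are continuous functions $c^0,c^1,\dots$ on a neighborhood of $\alpha_0$ such that, for every $n\geq0$ and uniformly on this neighborhood,
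\[
D(r,\alpha)=\sum_{l=0}^n\frac{c^l(\alpha)}{r^{l+1/2}}+O(r^{-n-3/2}),\qquad r\to\infty .
\]
The first of them is
\begin{equation}\label{c0}
c^0(\alpha)=\frac{2\det M}{\sqrt{2\pi|Me_\alpha|}}\;\cos\frac{\psi-\chi}2\;\big(S(\psi-\pi)+S(\psi+\pi)\big).
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
For (ii) take $\ell=\pi$. For (i) take $\ell\in\,]\pi/2,\pi[$ so close to $\pi$ that $\mathcal P\subset\,]\psi_0-\ell,\psi_0+\ell[$ and $\|M\|(1+\cos\ell)\leq\kappa$. In both cases, for $\psi$ in a small compact neighborhood of $\psi_0$, the sum in \eqref{exact} runs over $\mathcal P$ and $|G(\psi\pm\ell+it)|\leq Ce^{|t|}$ for all real $t$. Lemma~\ref{lem:somm} and \eqref{rate} then give $D=\det M\,e^{\rho}E_\ell$.

(i) By \eqref{mod}, $|E_\ell|\leq C\int_\RR e^{|t|+\rho\cos\ell\cosh t}\,dt=O(e^{\rho\cos\ell})$ for $\rho\geq1$.

(ii) On both lines $z=\psi\pm\pi+it$ we have $\cos(z-\psi)=-\cosh t$. Substitute $v=2\sinh(t/2)$, so that $\cosh t=1+v^2/2$:
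\begin{equation}\label{gauss}
e^{\rho}E_\pi=\frac1{2\pi}\int_\RR H(\psi,v)\,e^{-\rho v^2/2}\,dv,\qquad
H(\psi,v)=\frac{G(\psi-\pi+it)-G(\psi+\pi+it)}{\cosh(t/2)} .
\end{equation}
The function $H$ is smooth and is $O(1+|v|)$. So it differs from its Taylor polynomial of degree $2n+1$ in $v$ by $O(v^{2n+2})$, for all real $v$ and uniformly in $\psi$. Integrating,
\[
e^\rho E_\pi=\frac1{\sqrt{2\pi\rho}}\Big(\sum_{l=0}^n\frac{\partial_v^{2l}H(\psi,0)}{l!\,(2\rho)^l}+O(\rho^{-n-1})\Big).
\]
Finally $\rho=r|Me_\alpha|$ and $H(\psi,0)=2\cos\frac{\psi-\chi}2\,\big(S(\psi-\pi)+S(\psi+\pi)\big)$.
\end{proof}

\subsection{The main term: proof of Theorem~\ref{thm:main}}

Let $d=d(\psi_0)$. By Lemma~\ref{lem:dict}, case (1) means $d>\pi$, and cases (2)--(4) together mean $d<\pi$.

\medskip\noindent\textbf{Cases (2)--(4).}
By \eqref{rate}, the decay rate $\ip{\vartheta(w)}{e_{\alpha_0}}$ is a strictly increasing function of $|w-\psi_0|\in[0,\pi]$. So, in each of these cases, the exponentials announced in the theorem correspond to those of the points $a,b$ that lie at distance exactly $d$ from $\psi_0$.

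Suppose that $\psi_0-a=d$. Then $p<\pi$ and $p<p+2\psi_0\leq b$, so $0<S(p)<\infty$ by Lemma~\ref{lem:poles}(iii). The identity $S(z)=k_2(z)S(-z)$ shows that $a$ is a simple pole of $S$ with residue $2\sin p\;S(p)$. Hence $P_a$ is the constant
\[
c_1=4\det M\,\sin\delta\,\sin p\;S(p)>0 .
\]
By symmetry, if $b-\psi_0=d$, then $b$ is a simple pole and $P_b$ is the constant
\[
c_2=4\det M\,\sin\varepsilon\,\sin(\beta-q)\;S(q)>0 .
\]
By Lemma~\ref{lem:poles}(ii), every other element of $\mathcal P$ is at distance greater than $d$ from $\psi_0$. Its term in \eqref{exp} therefore has a strictly larger decay rate at $\alpha_0$. So has the last term of \eqref{exp}, by Theorem~\ref{thm:exp}(i) with $\kappa$ small. The rates are continuous in $\alpha$, so all these terms are negligible uniformly near $\alpha_0$. This proves (2)--(4).

\medskip\noindent\textbf{Case (1).}
The set $J$ corresponds to the open interval $]0,\beta[\,\cap\,]a+\pi,b-\pi[$ of angles $\psi_0$. By Lemma~\ref{lem:poles}(ii) there is no pole in $[\psi_0-\pi,\psi_0+\pi]$. Thus $\mathcal P$ is empty, and Theorem~\ref{thm:exp}(ii) gives \eqref{as0} with the continuous function $c=c^0$, once we know that $c^0(\alpha_0)>0$.

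By Lemma~\ref{lem:somm}, $u$ is non-negative and not identically zero. By \eqref{helm} and the strong maximum principle \cite[Theorem~3.5]{GT}, $u>0$ in the interior of $\mathcal C$. Choose $\lambda>0$ so large that the region $T=\{\rho\geq1,\ |\psi-\psi_0|\leq\pi/(2\lambda)\}$ lies in this interior, and put
\[
h(\rho e_\psi)=\tau K_\lambda(\rho)\cos\big(\lambda(\psi-\psi_0)\big).
\]
Here $K_\lambda$ is the modified Bessel function, so that $\Delta h=h$ and $K_\lambda(\rho)\sim\sqrt{\pi/(2\rho)}\,e^{-\rho}$. For $\tau>0$ small, $h\leq u$ on $\partial T$. Also $h-u\leq h$, which tends to $0$ at infinity. If $h-u$ were positive somewhere in $T$, it would have a positive interior maximum, contradicting $\Delta(h-u)=h-u$. Therefore $u(\rho e_{\psi_0})\geq\tau K_\lambda(\rho)$. Since $D(r,\alpha_0)=\det M\,e^\rho u(\rho e_{\psi_0})$, we get $c^0(\alpha_0)>0$.

It remains to examine the endpoints, and by symmetry we consider only $0$. It is an endpoint of $J$ exactly when $p\geq\pi$ and $b>\pi$.
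\begin{itemize}
\item Let $p>\pi$. Letting $\psi\to0$ in Lemma~\ref{lem:poles}(ii) shows that every pole satisfies $|w|\geq\min(p,b)>\pi$. So $S$ is regular at $\pm\pi$. Since $k_2(\pi)=-1$, we have $S(\pi)+S(-\pi)=0$.
\item Let $p=\pi$, that is, $\theta^{**}=s_1^+$. Then $k_2\equiv1$, so $S$ is even. By Lemma~\ref{lem:poles}(iii), $S(-\pi)=S(\pi)$ is finite and positive.
\end{itemize}
By \eqref{c0}, $c(\alpha)$ has a finite limit as $\alpha\to0$. This limit is zero in the first case and positive in the second. \qed

\subsection{Concluding remarks}\label{sec:rem}

The critical case in Theorem~\ref{thm:main}(1) does occur. Take
\[
\Sigma=I,\qquad \mu=(-1,-1),\qquad r_{11}=r_{22}=1,\qquad r_{12}=r_{21}=1-\sqrt2 .
\]
Then \eqref{h1} and \eqref{h2} hold, $M=\sqrt2\,I$, $\beta=\pi/2$, $\chi=\pi/4$ and $\delta=\varepsilon=5\pi/8$. Hence $a=-\pi$, $b=3\pi/2$, $J=\,]0,\pi/2[$ and $k_1\equiv k_2\equiv1$. So $S$ is entire, has period $\pi$ and is $O(e^{|\Im z|/2})$, which forces all its non-constant Fourier modes to vanish. With $S$ constant, the even part of $H(\psi,\cdot)$ in \eqref{gauss} is constant too, and we obtain the exact formula
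\[
\pi(re_\alpha)=\frac{C}{\sqrt r}\,\cos\Big(\frac\alpha2-\frac\pi8\Big)\,e^{-\sqrt2\,r\,(1+\cos(\alpha-\pi/4))},\qquad C>0 .
\]
The angular factor vanishes neither at $0$ nor at $\pi/2$. Densities of this form are known, see \cite{Ha} and \cite[Section~8]{BEFHR}.

Like \cite[Theorem~4]{FK}, Theorem~\ref{thm:main} leaves out the directions with $d(\psi_0)=\pi$, of which there are at most two. For them $\mathcal P$ is empty, and Theorem~\ref{thm:exp}(i) gives the upper bound of \cite[Theorem~25]{FK}. For Green functions, the transition across such directions is described in \cite{FKP}.

\end{document}
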